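# The power of randomness under arbitrary Gaussian correlation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how much revenue a seller of many items gains from randomization when the buyer's values are strongly correlated. For independent values the gain is a constant factor. For general distributions it is unbounded, even with two items. Known constant-factor bounds between these extremes require bounded dependence or an underlying set of independent features. We prove a constant bound for every Gaussian copula. If an additive agent has regular marginals, then for any number of items and any correlation matrix, one price for the grand bundle earns at least 1/98 of the optimal randomized revenue. Moreover, the optimal revenue is within a constant factor of the geometric mean of the bundle's value. For $n$ such agents, a deterministic posted-price mechanism with entry fees is an $O(\sqrt{\log n})$-approximation. We also show that positive correlation alone gives no guarantee. For a unit-demand agent the gain from randomization is unbounded under affiliation and under a common multiplicative factor. This answers two questions of Chawla, Malec and Sivan in the negative.

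## 1 Introduction

A seller who offers one item to one buyer can do no better than to post a price [Mye81]. With several items she may earn more by selling *lotteries*, that is, random allocations [Tha04]. The size of this gain depends on how the buyer's values are related. For independent values it is a constant factor, both for a unit-demand agent [CMS10] and for an additive agent [BILW20]. For arbitrary joint distributions it can be infinite [BCKW10, HN19].

Neither extreme describes a typical market. A subscriber's values for two sports channels may be almost perfectly correlated, while her values for sports and opera may be negatively correlated. The standard statistical model of such dependence is the *Gaussian copula*: each value is an increasing function of one coordinate of a Gaussian vector. It allows any marginals to be combined with any correlation matrix for that vector. This leads to the following question: *can randomization be worth more than a constant factor when dependence is Gaussian but arbitrarily strong?*

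The usual proofs do not answer it. They split values into a core, whose sum concentrates, and a tail, which rarely contains more than one item. Strong correlation destroys both properties. Nor can we compare with the welfare, which may be infinite even for regular marginals.

Chawla, Malec and Sivan [CMS10] proposed another route beyond independence. They proved a constant gap for a unit-demand agent in the base-value model $v_j=t_0+t_j$, where the $t_j$ are independent. They conjectured that this extends to arbitrary positive correlation, and asked in particular about Armstrong's multiplicative model [Arm99].

### Our results and techniques

Let $V=\sum_jv_j$ be the value of the grand bundle and let $\mathbb G[V]=\exp \mathbb E\log V$ be its geometric mean. Write Rev for the optimal randomized revenue and BRev for the best revenue from pricing the grand bundle. Our main result (Theorem 7) is that for an additive agent with regular marginals and any Gaussian copula,
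$$\frac1e\,\mathbb G[V]\ \le\ \mathrm{BRev}\ \le\ \mathrm{Rev}\ \le\ 36\,\mathbb G[V].$$
The correlation matrix may be singular, may have entries of both signs, and may have any number of large eigenvalues.

The proof studies the bundle's value minus the agent's utility, as a function of the underlying Gaussian vector. It has three steps.

1. Regular values, after a shift, satisfy $Lv_j\le 2v_j$, where $L$ is the Ornstein–Uhlenbeck operator. This operator is rotation invariant, so the correlation matrix plays no role.
2. Incentive compatibility makes our function concave in the values, and its curvature controls the variation of the payment. The logarithmic Sobolev inequality converts this into a bound on the entropy of the payment.
3. Reverse hypercontractivity converts the entropy bound into a bound on the expected payment.

For $n$ independent agents we use the same differential inequality in a weighted form. We obtain a deterministic dominant-strategy mechanism that is within $O(\sqrt{\log 2n})$ of the optimal randomized Bayesian mechanism, whatever the number of items (Theorem 14).

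Finally, we refute the conjecture of [CMS10]. For a unit-demand agent and two items, the gap is unbounded for affiliated values with identical regular marginals, and also in the multiplicative model (Theorem 10). With $m$ items, perfectly correlated regular values can give a gap of $\Omega(\sqrt m)$ (Theorem 11). Theorems 10 and 11 also show that the main result fails if any one of its three hypotheses is dropped: Gaussian dependence, regularity, or additivity.

### Related work

The closest result is due to Huang [Hua26], who proved the tight bound $\mathrm{Rev}\le2\,\mathrm{BRev}$ for *independent* regular values. This improved the factor 18 of Beyhaghi et al. [BCFLW25]. Huang also works with the bundle's value minus the utility, and uses an entropy inequality for irregular values. His arguments treat one coordinate at a time and rely on independence. The bound $\mathrm{BRev}\ge\mathbb G[V]/e$ is due to Tamuz [Tam13].

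For correlated values, Bateni et al. [BDHS15] study additive agents whose values are linear in independent features. Cai and Oikonomou [CO21] and Livanos, Patton and Singla [LPS24] give bounds that grow with the weighted degree of a Markov random field. That parameter is infinite for every Gaussian copula other than independence. Psomas, Schvartzman and Weinberg [PSW19] bound the gap for randomly perturbed values, with a loss exponential in $m$. Gaussian and copula models of bundle demand appear in [Sch84, LSS14]. To our knowledge, no bound independent of both $m$ and the correlation matrix was known for Gaussian copulas with regular marginals.

Our two-item lower bounds use the method of [BCKW10, HN19], with repeated passes through a set of directions as in [PSW19]. Our multi-agent mechanism has the form used in [CM16, CZ17], and the reduction to one agent follows an idea of Yao [Yao15].

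## 2 Definitions and problem set-up

### 2.1 Bayesian optimal mechanism design

A seller has one copy of each of $m$ items. Agents are risk-neutral and have nonnegative values. A *lottery* is a pair $(q,p)\in[0,1]^m\times[0,\infty)$. It gives an additive agent with values $v$ the utility $q\cdot v-p$. For a unit-demand agent we also require $\sum_jq_j\le1$. A *menu* is a closed set of lotteries containing $(0,0)$, from which the agent picks one of maximum utility.

Every incentive-compatible, individually rational mechanism for one agent is described by a menu, namely the closure of its outcomes together with $(0,0)$. If some payments are negative, we first raise all payments equally until their infimum is zero. This preserves incentives and participation.

We write $\mathrm{Rev}(v)$ for the supremum of the expected payment of an additive agent over all menus, and $\mathrm{BRev}(v)=\sup_t t\Pr[V\ge t]$. Logarithms are natural unless marked otherwise.

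Let $\Phi$ be the standard normal distribution function and put $X(z)=1/(1-\Phi(z))$. If $z$ is standard normal, then $X(z)$ has the *equal-revenue* distribution, $\Pr[X\ge x]=1/x$ for $x\ge1$. The vector $v$ has a *Gaussian copula* if it can be written as
$$v_j=\psi_j(X_j),\qquad X_j=X(a_j\cdot Z).$$
Here $Z$ is a standard Gaussian vector in some $\mathbb R^d$, the $a_j$ are unit vectors, and the $\psi_j$ are nondecreasing. The correlation matrix $(a_j\cdot a_k)$ is unrestricted.

The marginal of $v_j$ is *regular* if its revenue curve $q\mapsto q\,\psi_j(1/q)$ is concave on $(0,1)$. Equivalently, $\psi_j$ is concave on $(1,\infty)$. We define $\psi_j(1)$ by continuity.

We consider three settings.

- **Setting 1: One additive agent**, with a Gaussian copula and regular marginals.
- **Setting 2: One unit-demand agent**, with positively correlated values.
- **Setting 3: Several additive agents.** The agents are independent of one another. Each is as in Setting 1, with her own marginals and correlation matrix.

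### 2.2 Gaussian inequalities

For a function $g$ on $\mathbb R^d$ and $s\in[0,1]$, define
$$Lg(z)=\Delta g(z)-z\cdot\nabla g(z),\qquad Q_sg(z)=\mathbb E\,g(\sqrt s\,z+\sqrt{1-s}\,Z).$$
Thus $Q_{e^{-2t}}$ is the Ornstein–Uhlenbeck semigroup, and $L$ is its generator. Expectations of functions on $\mathbb R^d$ are taken under the standard Gaussian measure, and $\mathbb EQ_sg=\mathbb Eg$. For bounded smooth $g,\eta$ with bounded first and second derivatives,
$$\mathbb E[\eta\,Lg]=-\mathbb E[\nabla\eta\cdot\nabla g],\qquad 2g=\int_0^1Q_s(2g-Lg)\,ds. \tag{1}$$
The second identity follows by integrating the derivative of $2sQ_sg$ in $s$.

Write $\mathrm{Ent}(g)=\mathbb E[g\log g]-\mathbb Eg\,\log\mathbb Eg$. We use two classical results. In both, it suffices for us to take $g$ bounded above and bounded away from zero.

**Theorem 1** (Gross [Gro75]). *Under any Gaussian measure with covariance $\tau I$, where $\tau\le1$, every smooth positive $g$ satisfies $\mathrm{Ent}(g)\le\mathbb E\big[|\nabla g|^2/(2g)\big]$.*

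**Theorem 2** (Borell [Bor82]). *For positive $g$ and $0<s<1$, we have $\mathbb G[Q_sg]\ge(\mathbb E\,g^{1-s})^{1/(1-s)}$.*

## 3 Lotteries and randomized mechanisms

In this section we attach two functions on Gaussian space to a menu. We then prove the inequality between them on which both of our upper bounds rest.

### 3.1 The residual of a menu

Fix a menu. Its *residual* is the bundle's value minus the agent's utility:
$$w(v)=\min_{(q,p)}\big\{(\mathbf 1-q)\cdot v+p\big\}.$$
If all prices are multiplied by $c$, the residual becomes $c\,w(v/c)$. We average over $c$ and define
$$\bar w(v)=\int_0^1c\,w(v/c)\,dc,\qquad f=w-\bar w .$$
Both $w$ and $\bar w$ are concave, nondecreasing, and 1-Lipschitz in each coordinate. Both lie between $0$ and $\sum_jv_j$.

**Lemma 3.** *An agent with values $v$ pays at most $2f(v)$. In particular $f\ge0$.*

*Proof.* If she picks $(q,p)$, then $c\,w(v/c)\le(\mathbf 1-q)\cdot v+cp=w(v)-(1-c)p$. Integrate over $c$. ∎

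### 3.2 Smoothing

Let $v_j=\psi_j(X_j)$, where each $\psi_j:[0,\infty)\to[0,\infty)$ is continuous and nondecreasing. Fix $\varepsilon\in(0,1/2)$. Let $\xi,\xi_1,\dots,\xi_m$ be independent, with a smooth density supported in $[1-\varepsilon,1]$. Put
$$w^\varepsilon(v)=\varepsilon+\mathbb E\,w(\xi_1v_1,\dots,\xi_mv_m),\qquad \psi_j^\varepsilon(x)=\varepsilon+\mathbb E\,\psi_j(\min\{\xi x,1/\varepsilon\}).$$
Define $\bar w^\varepsilon$ and $f^\varepsilon$ from $w^\varepsilon$ as in Section 3.1. They equal $\varepsilon/2$ plus the corresponding averages of $\bar w$ and $f$.

All these averages are convolutions in logarithmic coordinates, so they are smooth at positive arguments. The functions $w^\varepsilon$ and $\bar w^\varepsilon$ remain concave, with partial derivatives in $[0,1]$. Each $\psi^\varepsilon_j$ is nondecreasing, and is constant for large $x$.

Now define, as functions of $Z$,
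$$v_j^\varepsilon=\psi_j^\varepsilon(X_j),\qquad W=\bar w^\varepsilon(v^\varepsilon),\qquad F=f^\varepsilon(v^\varepsilon).$$
The vector $v^\varepsilon$ has bounded derivatives and ranges over a compact subset of the open orthant. So $W$ and $F$ are smooth and bounded, with bounded first and second derivatives. Also $F\to f(v)$ pointwise as $\varepsilon\to0$. Using Fatou's lemma for the last statement, we have
$$F\ge\varepsilon/2,\qquad W\le V+(m+1)\varepsilon,\qquad \mathbb Ef(v)\le\liminf_{\varepsilon\to0}\mathbb EF. \tag{2}$$

### 3.3 A differential inequality

Let $h=\Phi'/(1-\Phi)$ be the normal hazard rate.

**Lemma 4.** *Let $\psi$ be smooth and nondecreasing, and let $a$ be a unit vector. With $X$ and $h$ evaluated at $a\cdot z$,*
$$L[\psi(X)]\le2X\psi'(X)+h^2X^2\psi''(X).$$

*Proof.* By rotation invariance we may take $d=1$ and $a=1$. We have $X'=hX$ and $h'=h(h-z)$, and hence $LX=X''-zX'=2h'X$. A standard normal variable conditioned to exceed $z$ has variance $1+zh-h^2=1-h'$. Therefore $h'\le1$ and $LX\le2X$. The chain rule gives the claim. ∎

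**Lemma 5.** *Let $\sigma=\sum_j(Lv_j^\varepsilon-2v_j^\varepsilon)^+$. Then $F\le W$, and*
$$LW\le 2W-2F-\frac{|\nabla F|^2}{2F}+\sigma .$$

*Proof.* We omit the superscript $\varepsilon$. A change of variables gives $\bar w(rv)=r^2\int_0^{1/r}c\,w(v/c)\,dc$. Differentiating at $r=1$,
$$v\cdot\nabla\bar w=2\bar w-w=\bar w-f. \tag{3}$$
The left side is nonnegative, so $F\le W$.

Let $H=-\nabla^2\bar w$, which is positive semidefinite. Differentiating (3) gives $\nabla f=Hv$. Since $w$ is concave and nonnegative, $v\cdot\nabla w\le w$. Hence
$$v^{\mathsf T}Hv=v\cdot\nabla w-v\cdot\nabla\bar w\le w-(\bar w-f)=2f .$$
Let $b_k=\partial v/\partial z_k$. The Cauchy–Schwarz inequality for the form $H$ gives
$$|\nabla F|^2=\sum_k(v^{\mathsf T}Hb_k)^2\le2F\sum_kb_k^{\mathsf T}Hb_k .$$
Finally, by the chain rule,
$$LW=\sum_j\partial_j\bar w\;Lv_j-\sum_kb_k^{\mathsf T}Hb_k .$$
Since $0\le\partial_j\bar w\le1$, the first sum is at most $2v\cdot\nabla\bar w+\sigma=2(W-F)+\sigma$. ∎

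## 4 Single-agent setting

### 4.1 Gaussian correlation (Setting 1)

We first treat functions $\psi_j$ that are concave on all of $[0,\infty)$. A shift will then cover all regular marginals.

**Lemma 6.** *If every $\psi_j$ is continuous, nonnegative, nondecreasing and concave on $[0,\infty)$, then every menu satisfies $\mathbb Ef(v)\le4.8\,\mathbb G[V]$.*

*Proof.* Each $\psi_j^\varepsilon$ is concave and nonnegative, so $x(\psi_j^\varepsilon)'(x)\le\psi_j^\varepsilon(x)$. Lemma 4 therefore gives $\sigma=0$.

We will show that $\mathbb EF\le4.8\,\mathbb G[W]$. This suffices by (2). Indeed, the $\psi_j$ grow at most linearly, so $\mathbb E\log^+V<\infty$ and $\mathbb G[V+(m+1)\varepsilon]\to\mathbb G[V]$. Dividing $W$ and $F$ by the same constant preserves the inequality of Lemma 5, so we may assume $\mathbb EF=1$.

Put
$$M_s=Q_sF,\qquad D_s=Q_s(F\log F)-M_s\log M_s,\qquad A_s=2M_s+D_s .$$
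At each point $z$, the quantity $D_s\ge0$ is the entropy of $F$ under $N(\sqrt s\,z,(1-s)I)$. By (1), Lemma 5 and Theorem 1,
$$2W\ge\int_0^1Q_s\Big(2F+\frac{|\nabla F|^2}{2F}\Big)ds\ge\int_0^1A_s\,ds .$$
Let $\pi$ be the probability density on $[0,1]$ proportional to $\mathbb G[A_s]$. Jensen's inequality gives $\log\int A_s\,ds\ge\int\pi(s)\log(A_s/\pi(s))\,ds$. Taking expectations,
$$2\,\mathbb G[W]\ge\int_0^1\mathbb G[A_s]\,ds. \tag{4}$$
We bound the right side through two claims about the function $g=F(1+\log^+F)$.

**Claim 1.** $\mathbb G[Q_sg]\le1.1\,\mathbb G[A_s]$.

For any number $M>0$,
$$F\log^+F\le F\log^+\frac FM+F\log^+M\le F\log\frac FM+\frac Me+F\log^+M .$$
Fix $z$, take $M=M_s(z)$, and average under $N(\sqrt s\,z,(1-s)I)$. Since $\log^+M\le0.61+M/5$, we get
$$Q_sg\le D_s+M_s\big(1+1/e+0.61+M_s/5\big)\le A_s\,(1+M_s/10).$$
The geometric mean is multiplicative, and $\mathbb G[1+M_s/10]\le1+\mathbb EM_s/10=1.1$. This proves the claim.

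**Claim 2.** $\int_0^1(\mathbb Eg^r)^{1/r}\,dr\ge5/6-1/e$.

For $0<r<1$, the maximum of $x^r-x$ over $x\ge0$ is $(1-r)r^{r/(1-r)}\le(1-r)e^{-r}$. The last expression integrates to $1/e$ over $[0,1]$. Taking $x=(\mathbb Eg^r)^{1/r}$ gives
$$\int_0^1(\mathbb Eg^r)^{1/r}dr\ge\mathbb E\int_0^1g^r\,dr-\frac1e .$$
It remains to check that $\int_0^1g^r\,dr\ge\frac56F$ pointwise. If $F\le1$, then $g^r=F^r\ge F$. If $F=e^y$ with $y>0$, the integral is $(g-1)/\log g$, and the inequality reads
$$6+y-6e^{-y}-5\log(1+y)\ge0 .$$
The left side vanishes at $0$, and its derivative has the sign of $y-4+6(1+y)e^{-y}$. This last function equals $2$ at $0$ and tends to infinity. At its only interior local minimum we have $6ye^{-y}=1$ and $y>2.7$, so its value there is $y+1/y-3>0$. This proves the claim.

Combining (4), Claim 1, Theorem 2 and Claim 2 gives $2.2\,\mathbb G[W]\ge5/6-1/e$. Hence $4.8\,\mathbb G[W]\ge1$. ∎

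**Theorem 7.** *In Setting 1, for every number of items and every correlation matrix,*
$$\mathbb G[V]/e\le\mathrm{BRev}(v)\le\mathrm{Rev}(v)\le36\,\mathbb G[V].$$
*In particular, $\mathrm{Rev}(v)\le98\,\mathrm{BRev}(v)$.*

*Proof.* The value of $V$ at upper quantile $q$ is at most $\mathrm{BRev}(v)/q$. Integrating its logarithm gives the first inequality, as in [Tam13]. The second is immediate.

For the third, let $\mu_j=\psi_j(2)$ be the median of $v_j$ and let $\mu=\sum_j\mu_j$. If $\mu=0$, concavity forces $V=0$, so assume $\mu>0$. Put $\hat v_j=\psi_j(X_j+1)$. By concavity,
$$0\le\hat v_j-v_j\le\psi_j(2)-\psi_j(1)\le\mu_j .$$
Since $w$ is nondecreasing and $\bar w$ is 1-Lipschitz in each coordinate, $f(v)\le f(\hat v)+\mu$. Lemma 6 applies to $\hat v$. Together with Lemma 3 it gives
$$\mathrm{Rev}(v)\le9.6\,\mathbb G[V+\mu]+2\mu. \tag{5}$$

Let $\tau_j=\min\{1,X_j-1\}$. Concavity also gives $v_j\ge\mu_j\tau_j$, so $V/\mu$ is at least a convex combination of the $\tau_j$. Direct integration gives $\mathbb E\log\tau_j=-\log2$ and $\mathbb E\log(1+\tau_j)=1/2$. The functions $-\log x$ and $\log(1+1/x)$ are decreasing and convex. Therefore
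$$\mathbb E\log(\mu/V)\le\log2,\qquad\mathbb E\log(1+\mu/V)\le\tfrac12+\log2 .$$
That is, $\mu\le2\,\mathbb G[V]$ and $\mathbb G[V+\mu]\le2\sqrt e\,\mathbb G[V]$. Substituting in (5) gives the factor $19.2\sqrt e+4<36$. Finally, $36e<98$. ∎

The theorem extends to linear factor models, such as the base-value model, with no independence among the features.

**Corollary 8.** *Let $t$ have a Gaussian copula and regular marginals, and let $v=At$ for a nonnegative matrix $A$. Then the conclusion of Theorem 7 holds for $v$.*

*Proof.* Discard zero columns of $A$, and put $\alpha_k=\sum_jA_{jk}$ and $t'_k=\alpha_kt_k$. Replace each allocation $q$ by $q'$, where $q'_k=\sum_jq_jA_{jk}/\alpha_k\in[0,1]$. Then $q'\cdot t'=q\cdot v$, so $\mathrm{Rev}(v)\le\mathrm{Rev}(t')$. Since $\sum_kt'_k=V$, Theorem 7 applied to $t'$ gives the result. ∎

### 4.2 Positive correlation (Setting 2)

We now turn to lower bounds. The next lemma says that lotteries are powerful if the direction of the value vector cycles as its length grows. For $\nu\ge1$, let $k(\nu)\in\{1,\dots,K\}$ be congruent to $\nu$ modulo $K$.

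**Lemma 9.** *Let $I_1,\dots,I_K\subseteq[0,1]$ be disjoint closed intervals, possibly single points, with $K\ge2$. There is an integer $N$ with the following property. Suppose that $0<T_1<\dots<T_{KN}$, and that $E_1,\dots,E_{KN}$ are disjoint events with $T_\nu\Pr[E_\nu]\ge c$. Suppose also that on $E_\nu$ we have $v_1\ge T_\nu$ and $v_2/v_1\in I_{k(\nu)}$. Then some unit-demand menu earns at least $cK/6$.*

*Proof.* Choose one point $b$ strictly between each pair of neighboring intervals. Define the affine function
$$\gamma_k(\rho)=\frac1{3K}\sum_{b<\min I_k}(\rho-b).$$
On $I_k$ it is nonnegative and strictly larger than every other $\gamma_{k'}$. By compactness we can choose $N$ so that all these margins are at least $\delta=1/(3N)$.

For $\nu=(l-1)K+k$, where $1\le l\le N$ and $k=k(\nu)$, define $q^\nu$ by the identity
$$q^\nu_1+q^\nu_2\rho=\tfrac13+l\delta+\gamma_k(\rho).$$
Then $0\le q_1^\nu\le2/3$ and $0\le q_2^\nu\le1/3$. Offer $q^\nu$ at price $\delta T_\nu/2$.

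An earlier lottery has either a different $k$ and no larger $l$, or the same $k$ and a smaller $l$. So on $E_\nu$, lottery $\nu$ is worth at least $\delta v_1\ge\delta T_\nu$ more than every earlier lottery and more than the empty allocation by the same amount. The agent therefore buys lottery $\nu$ or a later one, and pays at least $\delta T_\nu/2$. The revenue is at least $KN\delta c/2=cK/6$. ∎

A density $g$ is *affiliated* if $g(x\vee y)g(x\wedge y)\ge g(x)g(y)$ for all $x,y$. Values are *comonotone* if they are nondecreasing functions of a single random variable. Comonotone values have a Gaussian copula with all correlations equal to one.

**Theorem 10.** *For every $K\ge2$, each of the following classes contains a two-item distribution for which lotteries earn at least $K/192$ and every deterministic mechanism earns at most $12$. This holds for both unit-demand and additive agents.*

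*(a) Affiliated values with equal-revenue, hence regular, marginals.*

*(b) Multiplicative values $v_j=t_0t_j$, with $t_0,t_1,t_2$ independent.*

*(c) Comonotone values.*

*Proof.* In each construction, $t\Pr[v_j\ge t]\le2$ for all $t$ and $j$. In a deterministic mechanism, the offer of each single item thus earns at most $2$. The offer of both at a price $t$ earns at most $t\sum_j\Pr[v_j\ge t/2]\le8$. It remains to meet the hypotheses of Lemma 9 with $c\ge1/32$. In each case $N$ is the integer that the lemma supplies for the stated intervals.

(a) Let $I_k=\{\rho:\ 4^{-k}/2\le\log_2(1/\rho)\le4^{-k}\}$. For each $\nu\le KN$, cut the band $[2^{\nu-1},2^\nu)$ into $4^{k(\nu)}$ cells of equal logarithmic length. Let $[2^{KN},\infty)$ be one further cell. Choose a cell according to the equal-revenue distribution. Then draw $v_1$ and $v_2$ independently from that distribution conditioned on the cell.

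Both marginals are equal-revenue. The density is supported on a chain of squares along the diagonal, and has product form on each. The affiliation inequality is an equality for two points of the same square. It is also an equality for points of different squares, because such points are ordered.

Let $T_\nu=2^{\nu-1}$, and let $E_\nu$ be the event that the cell lies in band $\nu$ and $v_2/v_1\in I_{k(\nu)}$. Band $\nu$ has probability $2^{-\nu}$. If the logarithms of the values were uniform in the cell, the ratio condition would have probability $1/8$. Their densities vary by a factor of at most $2^{1/4}$ on the cell, so the true probability exceeds $1/16$. Thus $T_\nu\Pr[E_\nu]\ge1/32$.

(b) Let $I_k=\{2^{-k}\}$ and $t_2=1$. Let $t_1=2^k$ with probability $2^{-k}$ for $1\le k\le K$. Let $t_0=2^{Kl}$ with probability $2^{-Kl}$ for $1\le l\le N$. Both are zero otherwise. For $\nu=(l-1)K+k$, the pair $(l,k)$ occurs with probability $2^{-K-\nu}$. It gives $v_1=2^{K+\nu}$ and $v_2/v_1=2^{-k}$, so we may take $c=1$.

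(c) This case is essentially the construction of [HN19]. Let $I_k=\{\rho_k\}$ for distinct $\rho_k\in(1/2,1]$. Let $v=2^\nu(1,\rho_{k(\nu)})$ with probability $2^{-\nu}$ for $1\le\nu\le KN$, and $v=0$ otherwise. Both coordinates increase with $\nu$, and we may take $c=1$. ∎

Parts (a) and (c) show that Theorem 7 needs its assumptions on the copula and on the marginals. The next theorem shows that it also needs additivity.

**Theorem 11.** *For every $K\ge2$, there is a unit-demand instance with $m=K^2$ items and comonotone regular values in which lotteries earn at least $\sqrt m/48$ times as much as any item pricing.*

*Proof.* Let $X$ have the equal-revenue distribution and let $\delta=1/(2K)$. Give item $j\in\{1,\dots,m\}$ the *class* $j\bmod K\in\{0,\dots,K-1\}$. Put
$$\alpha_j=1+\frac{j\bmod K}{K},\qquad v_j=\psi_j(X)=\alpha_j\big(X+\delta\min\{X,2^j\}\big).$$
Each $\psi_j$ is increasing and concave, so the values are comonotone and regular.

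For each $j$, offer item $j$ with probability $1/\alpha_j$ at price $\delta2^{j-1}$. The event $2^j\le X<2^{j+1}$ has probability $2^{-j-1}$. On it, the agent strictly prefers lottery $j$ to all earlier lotteries and to buying nothing. So this menu earns at least $m\delta/4=K/8$.

Now fix item prices, and let $u(x)$ be the agent's utility when $X=x$. If she buys item $j$ at $x$, then, except at finitely many $x$, her payment is
$$\psi_j(x)-u(x)=xu'(x)-u(x)+\delta\alpha_j2^j\,\mathbf 1[x>2^j].$$
The expectation of $Xu'(X)-u(X)$ is $\int_1^\infty(u(x)/x)'\,dx\le2$.

Consider the last term. The slope of $\psi_j$ lies in $[\alpha_j,(1+\delta)\alpha_j]$, and these intervals are disjoint for different classes. Hence the class bought is nondecreasing in $x$, where buying nothing counts as lowest. Suppose class $k$ is bought on an interval with endpoints $a\le b$. Let $n_k$ be the number of items $j$, of any class, with $a\le2^j<b$. Then $\sum_kn_k\le m$.

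Items of class $k$ with $2^j<a$ contribute at most $\sum_{2^j<a}2\delta\,2^j/a\le4\delta$ to the expectation. There are at most $1+n_k/K$ items of class $k$ with $a\le2^j<b$, and each contributes at most $2\delta$. The others contribute nothing. Summing over classes gives at most $2\delta(3K+m/K)=4$. So every item pricing earns at most $6$. ∎

## 5 Multi-agent setting

We now consider Setting 3. Let OPT be the optimal revenue of a randomized, Bayesian incentive-compatible, interim individually rational mechanism.

A *sequential two-part tariff* fixes a price for each item and a fee for each agent. The agents arrive in a fixed order. Each sees which items remain, and may pay her fee for the right to buy any of them at the posted prices. This mechanism is deterministic, dominant-strategy incentive compatible, and ex post individually rational.

For each item choose $\beta_j\ge0$ with
$$\sum_i\Pr[v_{ij}>\beta_j]\le\tfrac12\le\sum_i\Pr[v_{ij}\ge\beta_j].$$
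Put $\beta=\sum_j\beta_j$, and define the *surpluses* $y_{ij}=(v_{ij}-\beta_j)^+$. The proof has three steps.

1. We bound OPT by single-agent revenues from the surpluses.
2. We bound those revenues by bundling. Surpluses are not regular, so the term $\sigma$ in Lemma 5 no longer vanishes.
3. We collect the resulting bound with two-part tariffs.

**Lemma 12.** $\mathrm{OPT}\le2\beta+2\sum_i\mathrm{Rev}(y_i)$.

*Proof.* We use the standard device of halving prices (see, e.g., [LPS24]). The interim outcomes of agent $i$ form a menu, as in Section 2.1. Let $(q,p)$ be her outcome at $v_i$. Let $(q',p'/2)$ be the choice of an agent with values $y_i$ when all prices are halved. Then
$$q\cdot v_i-p\ge q'\cdot v_i-p',\qquad q'\cdot y_i-p'/2\ge q\cdot y_i-p/2 .$$
Adding these and using $0\le v_{ij}-y_{ij}\le\beta_j$ gives $p\le p'+2\sum_j\beta_jq_j$. Now take expectations and sum over agents. We have $\mathbb E[p'/2]\le\mathrm{Rev}(y_i)$, and each item is allocated with total probability at most one. ∎

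**Lemma 13.** *Let $y_j=\psi_j(X_j)$. Suppose $\psi_j$ is continuous, vanishes on $[0,x_j]$ for some $x_j\ge2$, and is nondecreasing and concave on $[x_j,\infty)$ with slope at most $c_j$. Put $S=\sum_jc_j\log(ex_j)$. There is an absolute constant $C$ such that, for every $\lambda\ge3$,*
$$\mathrm{Rev}(y)\le C\big(\lambda\,\mathrm{BRev}(y)+S/\lambda\big).$$

*Proof.* Fix a menu and apply Section 3 to $y$.

**The error term.** The distributional second derivative of $x\mapsto\psi_j(\min\{\xi x,1/\varepsilon\})$ is at most a point mass $c_j$ at $x_j/\xi$. So $(\psi_j^\varepsilon)''\le\kappa_j$ for a function $\kappa_j\ge0$ that has integral $c_j$ and is supported in $[x_j,2x_j]$. It follows that
$$x(\psi^\varepsilon_j)'(x)-\psi^\varepsilon_j(x)\le\int_0^xt\,\kappa_j(t)\,dt .$$
For $z\ge0$ we have $h(z)\le z+1$ and $X(z)\ge e^{z^2/2}$, so $h^2\le2+4\log X$. By Lemma 4,
$$\sigma\le\sum_j\Big(2\int_0^{X_j}t\,\kappa_j(t)\,dt+(2+4\log X_j)X_j^2\,\kappa_j(X_j)\Big).$$
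Since $X_j$ has density $x^{-2}$ on $[1,\infty)$, we get $\mathbb E\sigma\le\sum_jc_j(4+4\log 2x_j)\le7S$.

**Normalization.** Let $B=\mathrm{BRev}(y)+(m+1)\varepsilon$. By (2), $\Pr[W\ge t]\le B/t$ for all $t>0$. Divide $W$, $F$ and $\sigma$ by $B$, and put
$$s=7S/B,\qquad U=1+W,\qquad\ell=\lambda+\log U .$$
Then $\mathbb E\sigma\le s$ and $\Pr[U\ge t]\le2/t$. In particular $\mathbb E\sqrt U\le3$. For nonnegative nonincreasing $k$ on $[\lambda,\infty)$, we have $Uk(\ell)\le k(\lambda)+\int_1^Uk(\lambda+\log t)\,dt$. Hence $\mathbb E[Uk(\ell)]\le k(\lambda)+2\int_\lambda^\infty k$. This gives
$$\mathbb E\frac U{\ell^2}\le\frac3\lambda\le1,\qquad\mathbb E\frac{U\log\ell}{\ell^2}\le2. \tag{6}$$

**Gradient bounds.** Multiply the inequality of Lemma 5 by $\ell^{-1}$, and separately by $\ell^{-2}$. Integrating by parts with (1), and dropping terms of favorable sign, gives
$$\mathbb E\frac{|\nabla W|^2}{U\ell^2}+\mathbb E\frac{|\nabla F|^2}{2F\ell}\le2\,\mathbb E\frac U\ell+\frac s\lambda, \tag{7}$$
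$$\mathbb E\frac{|\nabla W|^2}{U\ell^3}\le1+\frac s\lambda. \tag{8}$$
The term $\mathbb E[U/\ell]$ is finite, but the tail bound does not control it. The sharp constant in Theorem 1 lets us cancel it. Apply that theorem to $U/\ell^2$, whose logarithmic gradient is $(1-2/\ell)\nabla W/U$ and whose mean is at most one. Using (6),
$$\mathbb E\frac{|\nabla W|^2}{U\ell^2}\ge2\,\mathrm{Ent}\Big(\frac U{\ell^2}\Big)\ge2\,\mathbb E\Big[\frac U{\ell^2}(\ell-\lambda-2\log\ell)\Big]\ge2\,\mathbb E\frac U\ell-14 .$$
So (7) yields $\mathbb E[|\nabla F|^2/(F\ell)]\le28+2s/\lambda$.

Next apply Theorem 1 to $J=F/\ell$, whose logarithmic gradient is $\nabla F/F-\nabla W/(U\ell)$. Since $F\le U$, the last bound and (8) give
$$\mathrm{Ent}(J)\le\mathbb E\frac{|\nabla F|^2}{F\ell}+\mathbb E\frac{|\nabla W|^2}{U\ell^3}\le29+\frac{3s}\lambda .$$

**From entropy to revenue.** By Jensen's inequality, $\mathbb E[J\theta]\le\mathrm{Ent}(J)+\mathbb EJ\,\log\mathbb Ee^\theta$ for every bounded function $\theta$. Take $\theta=\frac12\log U$. Since $2\log3\le\lambda$,
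$$\mathbb EF=\lambda\,\mathbb EJ+\mathbb E[J\log U]\le2\lambda\,\mathbb EJ+2\,\mathrm{Ent}(J).$$
By Cauchy–Schwarz and (6), $(\mathbb EJ)^2\le\mathbb EF\cdot\mathbb E[U/\ell^2]\le3\,\mathbb EF/\lambda$. Hence $2\lambda\,\mathbb EJ\le\frac12\mathbb EF+6\lambda$, and so
$$\mathbb EF\le12\lambda+116+12s/\lambda .$$
Undo the normalization, let $\varepsilon\to0$, and apply (2) and Lemma 3. ∎

**Theorem 14.** *In Setting 3 with $n$ agents, some sequential two-part tariff earns at least $\mathrm{OPT}/O(\sqrt{\log2n})$. The implied constant is absolute.*

*Proof.* Let $\pi_{ij}=\Pr[v_{ij}>\beta_j]\le1/2$. Pairs with $\pi_{ij}=0$ have zero surplus and can be ignored. For the others, $y_{ij}$ has the form required by Lemma 13, with $x_{ij}=1/\pi_{ij}$. By regularity, its slope is at most $\beta_j/(x_{ij}-1)\le2\beta_j\pi_{ij}$.

The function $\pi\log(e/\pi)$ is concave and increasing on $[0,1]$, and $\sum_i\pi_{ij}\le1/2$. So the quantities $S_i$ of Lemma 13 satisfy
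$$\sum_iS_i\le2\sum_j\beta_j\sum_i\pi_{ij}\log(e/\pi_{ij})\le\beta\log(2en).$$
Lemmas 12 and 13, with $\lambda=3\sqrt{\log(2en)}$, now give
$$\mathrm{OPT}\le O(\sqrt{\log2n})\,\Big(\beta+\sum_i\mathrm{BRev}(y_i)\Big).$$
We give one tariff for each of the two terms. Both use the item prices $\beta_j$.

The first has no fees, and an agent buys each remaining item with $v_{ij}\ge\beta_j$. Since agents are independent, item $j$ sells with probability at least $1-e^{-1/2}>1/3$. The revenue is at least $\beta/3$.

For the second, let $Y_i=\sum_jy_{ij}$ and choose $t_i\ge0$ with $t_i\Pr[Y_i\ge t_i]\ge\mathrm{BRev}(y_i)/2$. Agent $i$ has fee $t_i/4$. She enters if her surplus from the remaining items covers the fee, and then buys those with $v_{ij}>\beta_j$.

When she arrives, each item has been sold with probability at most $1/2$, and the set of sold items is independent of $v_i$. Conditioned on $v_i$, her expected surplus from the sold items is thus at most $Y_i/2$. By Markov's inequality, the remaining items give her surplus at least $Y_i/4$ with probability at least $1/3$. So her expected fee is at least $t_i\Pr[Y_i\ge t_i]/12$, and the tariff earns at least $\sum_i\mathrm{BRev}(y_i)/24$.

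The better of the two tariffs has the claimed revenue. ∎

## 6 Discussion and open problems

For an additive agent with regular marginals, Gaussian dependence of any strength and sign leaves only a constant-factor benefit to randomization. Affiliation, by contrast, gives no bound even for two items.

Three questions remain. First, the best constant for bundling in Theorem 7 lies between 2, which is already needed for independent values [Hua26], and 98. We do not know whether Gaussian correlation costs anything at all. Second, our multi-agent factor is not constant, and we do not know whether another deterministic dominant-strategy mechanism removes the dependence on $n$. Third, the marginals in Theorem 10(c) have revenue curves with many peaks. It is open whether deterministic mechanisms achieve a constant factor for an additive agent with a Gaussian copula and single-peaked revenue curves. This class includes log-normal marginals of large variance, which are not regular.
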